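\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newcommand{\I}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Mt}{\widetilde M}
\newcommand{\Vi}{V_{\mathrm{ind}}}

\title{The smallest attainable variance for cross-sectional stepped wedge cluster randomized trials with a time-to-event endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stepped wedge trials with censored outcomes can be planned with the variance formula of Ryan Baumann, Esserman, Taljaard and Li, which describes the working independence estimator in a period-stratified marginal Cox model. We determine the smallest asymptotic variance that any regular estimator can have in this model, and we construct an estimator that attains it. The estimator needs no model for the dependence among event times or among censoring times, and it uses no smoothing. The lower bound holds under two support conditions, both met by the nested Gumbel model used in the earlier work. In that model, with positive dependence and independent loss to follow-up, no weighted log-rank estimator is efficient. For planning, we show that near the null hypothesis the earlier design effect is an arithmetic mean of two eigenvalues, that the efficient design effect is at most their harmonic mean, and that this bound is sharp. With the correlations reported for the CATH TAG trial, the large-sample variance falls by more than 40\%.
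\end{abstract}

\noindent\textbf{Keywords}: Design effect; marginal Cox model; multivariate censoring; sample size; semiparametric efficiency; $U$-statistics.

\section{Introduction}

In a stepped wedge cluster randomized trial (SW-CRT), each cluster crosses from control to intervention at a randomly assigned time. Clusters are usually scarce, so the precision obtained per cluster often decides whether a trial is feasible. For continuous outcomes, standard power formulas exploit the correlation between periods (Hussey and Hughes, 2007; Hooper et al., 2016), and Lyu and Wang (2026) adapt to this correlation through quadratic inference functions. For censored outcomes, Theorem 1 of Ryan Baumann et al.\ (2023) gives the variance of the working independence estimator of the marginal log hazard ratio as
\begin{equation}\label{eq:old}
\frac{\Vi}{n}=\Big\{nm\sum_{j=1}^J\Upsilon_0(j)\Big\}^{-1}\{1+(m-1)\rho_w+m(J-1)\rho_b\}.
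\end{equation}
Here there are $n$ clusters, $J$ periods and $m$ individuals per cluster-period. The quantity $\Upsilon_0(j)$ is the variance of an individual score in period $j$, and $\rho_w,\rho_b$ are the within-period and between-period correlations of the scores. Formula \eqref{eq:old} leaves open how much of this variance is due to the design and how much to the estimator.

For independent individuals, the partial likelihood estimator is efficient (Begun et al., 1983). For clustered individuals, Cai and Prentice (1995), Gray and Li (2002) and Chen, Chen and Ying (2010) gain precision by reweighting marginal martingale residuals, and the last paper shows that the gain can be unbounded. Censoring creates a further opportunity, because the other members of a cluster help to predict a censored member's outcome. Fang, Zhao and Li (2026) and Fang and Li (2026) point this out for other estimands in cluster randomized trials, and note that their estimators are efficient only under extra conditions. The difficulty already arises for a bivariate survival function. There van der Laan (1996) obtained efficiency when censoring times are observed or discrete, and Quale, van der Laan and Robins (2006) obtained local efficiency. We know of no estimator of a marginal Cox coefficient that has been shown to be efficient when both dependence structures are left unspecified.

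We give such an estimator and thereby replace \eqref{eq:old} with the optimal variance (Theorem~\ref{th:main}). The main step is to show that two explicit families of bounded $U$-statistics capture all the information in the model. We then characterize when working independence is efficient (Theorem~\ref{th:when}), derive a sharp closed-form design effect (Theorem~\ref{th:closed}), and apply it to the CATH TAG trial (Mitchell et al., 2019). The proofs are in the Appendices.

\section{The period-stratified marginal Cox model}

\subsection{Statistical model}

Index the $N=Jm$ members of a cluster by $a=(j,k)$, and let $j(a)$ be the period of member $a$. The treatment sequence $Z\in\{0,1\}^J$ equals $z$ with probability $\pi_z$. We consider only sequences with $\pi_z>0$, and write $z_a=z_{j(a)}$. Follow-up lasts at most $C^*$. Member $a$ has censoring time $C_a\in[0,C^*]$ and event time $T_a\in(0,C^*]\cup\{\infty\}$, where $\infty$ means no event by $C^*$. We observe $O_a=(X_a,\Delta_a)$, with $X_a=T_a\wedge C_a$ and $\Delta_a=\I(T_a\le C_a)$. Write $T,C,X,O$ for the corresponding vectors and $O=o(T,C)$. The subscript $-a$ omits member $a$. The data are $n$ independent copies $D_1,\dots,D_n$ of $D=(Z,O)$.

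The model $\cP$ makes two assumptions: $T$ and $C$ are independent given $Z$, and given $Z=z$ the hazard of $T_a$ on $(0,C^*]$ is
\begin{equation}\label{eq:cox}
\lambda_{za}(t)=\lambda_{0j(a)}(t)\exp(\beta z_a),
\end{equation}
with unknown integrable baseline hazards. Because \eqref{eq:cox} conditions on the whole sequence, it excludes anticipation and carryover. The joint laws of $T$ and of $C$ are otherwise arbitrary and may depend on $z$. Noninformative variation in cluster-period size is included by setting $C_a=0$ for an empty place.

Let $\Lambda_{0j}$ and $\Lambda_{za}$ be the cumulative hazards, and put $S_{za}=e^{-\Lambda_{za}}$ and $G_{za}(t)=P(C_a\ge t\mid Z=z)$. Define the marginal martingales
\[
\Mt_a(t)=\I(T_a\le t)-\Lambda_{Za}(T_a\wedge t),\qquad M_a(t)=\Mt_a(t\wedge C_a).
\]
Integrals in time are over $(0,C^*]$ unless shown otherwise, and $\|\cdot\|_2$ is the $L^2(P)$ norm.

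\subsection{Weighted log-rank estimators and power}\label{ss:weighted}

Put $y_{za}=\pi_ze^{\beta z_a}S_{za}G_{za}$. Let $\cH$ be the Hilbert space of weight functions $h=(h_{za})$ with inner product $\ip{h}{h'}=\sum_{z,a}\int h_{za}h'_{za}y_{za}\,d\Lambda_{0j(a)}$. Let $\cH_0$ be the orthogonal complement of the weights $h_{za}=\eta_{j(a)}$, which depend only on period and time. The projection of $(z_a)$ on $\cH_0$ is $h^0_{za}(t)=z_a-\mu_{j(a)}(t)$, where $\mu_j$ is the $y$-weighted mean of treatment in period $j$. We assume throughout that $I_0=\ip{h^0}{h^0}>0$. In the notation of \eqref{eq:old}, $I_0=m\sum_j\Upsilon_0(j)$.

For $h\in\cH_0$ with $\ip{h}{h^0}\neq0$, define
\[
U(h)=\sum_a\int h_{Za}\,dM_a,\qquad V(h)=\frac{\|U(h)\|_2^2}{\ip{h}{h^0}^2}.
\]
A \emph{weighted log-rank estimator} is one with influence function $U(h)/\ip{h}{h^0}$ for some such $h$, and hence with variance $V(h)/n$. Working independence corresponds to $h=h^0$, so $\Vi=V(h^0)$.

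An estimator is \emph{regular} if the limit law of $\sqrt n$ times its error is the same under all $n^{-1/2}$ perturbations of $P$ along paths in $\cP$ that are differentiable in quadratic mean. A regular estimator with normal limit and variance $V/n$ gives a level $\alpha$ Wald test with power approximately $\Phi(|\beta_1|\sqrt{n/V}-z_{\alpha/2})$ at a nearby alternative $\beta_1$. The required number of clusters is therefore proportional to $V$.

\section{Efficient estimation and power calculation}

\subsection{The estimator}

We compare two clusters $D$ and $D'$ in two ways. The first is in the style of Gehan (1965). For sequences $z,z'$, members $a,b$ in the same period, and an integer $\nu\ge0$, the \emph{hazard contrast} is
\begin{equation}\label{eq:K1}
\I(Z=z,Z'=z')\Big(\frac{X_a\wedge X'_b}{C^*}\Big)^{\nu}\big\{e^{\beta z'_b}\Delta_a\I(X_a\le X'_b)-e^{\beta z_a}\Delta'_b\I(X'_b\le X_a)\big\}.
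\end{equation}

The second uses the independence of censoring. Put $W_a=X_a\wedge X'_a$. Let $L_a$ record what happens at time $W_a$: an event in $D$, an event in $D'$, censoring in $D$ only, censoring in $D'$ only, or censoring in both. Almost surely exactly one of these occurs. Let $L^\dagger$ be the vector $L$ with the two event labels interchanged in every coordinate. For a sequence $z$, a label vector $\ell$, and integers $\nu_a\ge0$, the \emph{exchange contrast} is
\begin{equation}\label{eq:K2}
\I(Z=Z'=z)\prod_a(W_a/C^*)^{\nu_a}\,\{\I(L=\ell)-\I(L^\dagger=\ell)\}.
\end{equation}
Exchanging $T$ with $T'$ while keeping $C$ and $C'$ fixed turns $(W,L)$ into $(W,L^\dagger)$. Hence \eqref{eq:K2} has mean zero, whatever the dependence within the cluster. These contrasts express the factorization of multivariate hazards on which Dabrowska's (1988) estimator also rests.

List all the contrasts in a fixed order as $K_1,K_2,\dots$. Let $K(D,D';\beta)$ be the vector of the first $p=\lceil n^{1/6}\rceil$ of them, and put $c_n=n^{-1/6}$. Let $\widetilde\beta$ be any $\sqrt n$-consistent estimator. An explicit choice is the root of the sum, over pairs of clusters, of all contrasts \eqref{eq:K1} with $z_a=1$, $z'_b=0$ and $\nu=0$; it is the logarithm of a ratio of two counts. Define
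\begin{align*}
\bar K(\beta)&=\frac1{n(n-1)}\sum_{i\ne i'}K(D_i,D_{i'};\beta),&\widehat d&=-\frac{\partial\bar K}{\partial\beta}(\widetilde\beta),\\
\widehat\varphi_i&=\frac1{n-1}\sum_{i'\ne i}\{K(D_i,D_{i'};\widetilde\beta)+K(D_{i'},D_i;\widetilde\beta)\},&\widehat Q&=\frac1n\sum_i\widehat\varphi_i\widehat\varphi_i^\top+c_nI_p.
\end{align*}
The estimator and its variance estimate are
\begin{equation}\label{eq:est}
\widehat\beta=\widetilde\beta+\widehat V\,\widehat d^{\,\top}\widehat Q^{-1}\bar K(\widetilde\beta),\qquad\widehat V=(\widehat d^{\,\top}\widehat Q^{-1}\widehat d)^{-1},
\end{equation}
with any definition when $\widehat d=0$. Reaching efficiency through a growing set of moment conditions is an established idea (Chamberlain, 1987; Peng and Schick, 2005). What has to be shown is that this particular set is complete.

\subsection{The efficiency bound}

Call $g(Z,T)$ a \emph{score} if it is square integrable and $E(g\mid Z)=0$. Its effect on the log hazard of member $a$ is
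\begin{equation}\label{eq:v}
v_{za}(t)=E(g\mid Z=z,T_a=t)-E(g\mid Z=z,T_a>t).
\end{equation}
Let $\cG$ be the set of scores for which $v_{za}=z_a+\eta_{j(a)}$, $\Lambda_{0j(a)}$-almost everywhere, for some functions $\eta_1,\dots,\eta_J$. These are the directions that increase $\beta$ at unit rate and preserve \eqref{eq:cox} to first order. The lower bound uses two conditions.

\begin{itemize}
\item[(C1)] Given $Z$, the product of the marginal laws of the $T_a$ is absolutely continuous with respect to their joint law. A positive joint density suffices.
\item[(C2)] One of the following holds.
\begin{itemize}
\item[(i)] $P(\min_aC_a=C^*\mid Z)>0$.
\item[(ii)] $P(\min_aC_a\ge t\mid Z)>0$ for all $t<C^*$. In addition, for some $t_0<C^*$ and $\bar c<\infty$, each $T_a$ has a hazard on $(t_0,C^*]$, given $(Z,T_{-a})$, that lies between $\lambda_{Za}/\bar c$ and $\bar c\lambda_{Za}$.
\end{itemize}
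\end{itemize}

\begin{theorem}\label{th:main}
Let $P\in\cP$ with $I_0>0$.
\begin{enumerate}
\item[(a)] The estimator \eqref{eq:est} is regular. For a constant $V^*\ge0$, we have $\sqrt n(\widehat\beta-\beta)\to N(0,V^*)$ in distribution and $\widehat V\to V^*$ in probability. Moreover $V^*\le V(h)$ for every weighted log-rank estimator. In particular, $V^*\le\Vi$.
\item[(b)] If (C1) and (C2) hold, then, with $\inf\emptyset=\infty$,
\begin{equation}\label{eq:bound}
V^*=\Big[\inf_{g\in\cG}E\big\{E(g\mid Z,O)^2\big\}\Big]^{-1},
\end{equation}
and the limit law of every regular estimator of $\beta$ has variance at least $V^*$.
\end{enumerate}
\end{theorem}

We make three comments. First, the theorem holds for every value of $\beta$ and every cross-sectional design, including parallel and crossover designs. It replaces the design effect in \eqref{eq:old} by $I_0V^*$, which cannot be reduced further. The paths that prove the lower bound leave the law of $(Z,C)$ unchanged, so knowing the censoring distribution would not help.

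Second, the conditions cover the \emph{nested Gumbel model} used by Ryan Baumann et al.\ (2023). It has positive baseline hazards, parameters $1\le\theta_b\le\theta_w<\infty$, and joint survival function
\begin{equation}\label{eq:gumbel}
S(t)=\exp(-x_0^{1/\theta_b}),\qquad x_0=\sum_{j=1}^Jx_j^{\theta_b/\theta_w},\qquad x_j=\sum_{a:\,j(a)=j}\Lambda_{za}(t_a)^{\theta_w}.
\end{equation}
Appendix D verifies (C1) and the hazard bounds in (C2)(ii). Their independent uniform censoring on $(0,C^*)$ satisfies the rest of (C2)(ii).

Third, if all censoring occurs at $C^*$, the exchange contrasts contribute nothing and $V^*=\inf_hV(h)$. Loss to follow-up changes this.

\begin{theorem}\label{th:when}
Assume (C1) and (C2). Suppose that, given $Z$, the $C_a$ are independent and each $G_{Za}$ is strictly decreasing on $(0,C^*)$.
\begin{enumerate}
\item[(a)] $\Vi=V^*$ if and only if $T_a$ is independent of $T_{-a}$ given $Z$ for every member $a$ of every period in which both treatment conditions occur.
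\item[(b)] In the nested Gumbel model with $m\ge2$ and $\theta_w>1$, every weighted log-rank estimator has $V(h)>V^*$.
\end{enumerate}
\end{theorem}

\subsection{A closed form for planning}

Investigators seldom know the joint law needed for \eqref{eq:bound}. Power against local alternatives depends on the variance at the null hypothesis, and there we can give an explicit guarantee. Let $\Sigma$ be the covariance matrix of $Z$. Let $\Omega$ be the covariance matrix of the $J$ period totals $\sum_{a:j(a)=j}M_a(C^*)$. Let $H$ be the diagonal matrix of expected numbers of observed events per cluster-period.

\begin{theorem}\label{th:closed}
Suppose that $\beta=0$, that $(T,C)$ is independent of $Z$, and that $\Omega$ is nonsingular.
\begin{enumerate}
\item[(a)] $\Vi=\tr(\Omega\Sigma)/\{\tr(H\Sigma)\}^2$ and $V^*\le1/\tr(H\Omega^{-1}H\Sigma)$.
\item[(b)] Suppose also that every member has the same probability of an observed event, and that the residuals $M_a(C^*)$ have correlation $r_w$ within periods and $r_b$ between periods. Put
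\[
\xi_1=1+(m-1)r_w-mr_b,\qquad\xi_2=\xi_1+mJr_b,\qquad\gamma=\frac{\mathbf 1^\top\Sigma\mathbf 1}{J\tr\Sigma}.
\]
Then
\begin{equation}\label{eq:means}
I_0\Vi=(1-\gamma)\xi_1+\gamma\xi_2,\qquad I_0V^*\le\Big(\frac{1-\gamma}{\xi_1}+\frac{\gamma}{\xi_2}\Big)^{-1}.
\end{equation}
\item[(c)] For every design, every $m$, and all $0\le r_b\le r_w<1$, equality holds in \eqref{eq:means} for some law satisfying (C1), (C2) and the assumptions of (b).
\end{enumerate}
\end{theorem}

Part (a) allows secular trends, decaying correlations and random cluster-period sizes. The harmonic mean in \eqref{eq:means} is the generalized least squares formula for continuous outcomes (Hussey and Hughes, 2007; Hooper et al., 2016), moved to the martingale scale. Part (c) shows that no smaller design effect can be guaranteed from $r_w$ and $r_b$ alone.

The standard SW-CRT has $J-1\ge2$ equally likely sequences. It has $\tr\Sigma=J(J-2)/\{6(J-1)\}$ and $\mathbf 1^\top\Sigma\mathbf 1=J(J-2)/12$, so $\gamma=(J-1)/(2J)$. The correlations in \eqref{eq:old} are then $\rho_w=r_w$ and $\rho_b=r_b(J-3)/\{2(J-1)\}$, and \eqref{eq:means} gives
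\begin{equation}\label{eq:ratio}
\frac{\Vi}{V^*}\ge1+\frac{(J^2-1)m^2r_b^2}{4\xi_1\xi_2}.
\end{equation}
When $0<r_w=r_b<1$, the right side grows linearly in $m$.

\section{An illustration with the CATH TAG trial}

Ryan Baumann et al.\ (2023) consider $J=6$ and $m=35$. They report $\rho_w=0.1$ and $\rho_b=0.02$, and find that 18 wards give 80\% power at $\beta=0.4$. We treat their correlations as null values and ignore their small secular trend. Since $\rho_b$ is rounded, we also use the less favorable value $0.015$.

\begin{center}
\begin{tabular}{cccccc}
\toprule
$\rho_b$&$\xi_1$&$\xi_2$&Design effect in \eqref{eq:old}&Bound in \eqref{eq:means}&Ratio\\
\midrule
0.015&2.65&13.15&7.03&3.97&1.77\\
0.020&2.07&16.07&7.90&3.24&2.43\\
\bottomrule
\end{tabular}
\end{center}

Dividing 18 wards by these ratios gives about 10.2 and 7.4. These are large-sample figures and include no small-sample correction.

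\section{Discussion}

We have identified the efficiency bound for the marginal log hazard ratio and shown that it is attainable without modeling either dependence structure. The gain has two sources: reweighting across periods and over follow-up time, and recovering censored information from other members of the cluster.

Three limitations remain. First, all results are asymptotic in the number of clusters, and we have run no simulations. The full estimator \eqref{eq:est} should be expected to need many clusters. In a small trial the practical candidate is the weighted log-rank estimator behind \eqref{eq:means}. Its weight in period $j$ is the centered version of $Z_j-(1-\xi_1/\xi_2)\bar Z$, where $\bar Z$ is the cluster's average treatment. Second, comparisons across periods rely on the absence of anticipation and carryover. Third, we do not know whether (C1) and (C2) can be dropped from Theorem~\ref{th:main}(b).

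\section*{Appendix A: The contrasts and the proof of Theorem \ref{th:main}(a)}

Write $Af=E(f\mid Z,O)$. The pairs $(t,c)$ that produce a given observation form a product set. Since $T$ and $C$ are independent given $Z$, it follows that
\begin{equation}\label{eq:car}
E\{g(Z,T)\mid Z,O,C\}=Ag.
\end{equation}
Consequently $E(Ag\cdot Ak)=E(gk)=0$ for every score $g$ and square integrable $k(Z,C)$.

For a score $g$, the function $u\mapsto E(g\mid Z=z,T_a>u)$ starts at zero and has differential $-v_{za}\,d\Lambda_{za}$. This gives the standard representation $E(g\mid Z,T_a)=\int v_{Za}\,d\Mt_a$ (Ritov and Wellner, 1988). We also have $E\{U(h)\mid Z,T\}=\sum_a\int h_{Za}G_{Za}\,d\Mt_a$. The martingale isometry, applied to one member at a time, now yields
\begin{equation}\label{eq:iso}
E\{gU(h)\}=\ip{h}{v},\qquad E\{U(h)\mid Z,C\}=0,\qquad\|U(h)\|_2^2\le N\ip{h}{h}.
\end{equation}

For a contrast $K_r$, define $\varphi_r(D)=E\{K_r(D,D')+K_r(D',D)\mid D\}$ and $d_r=-E(\partial K_r/\partial\beta)$, both at the true $\beta$.

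\begin{lemma}\label{lem:con}
Every contrast has mean zero. For a hazard contrast, $\varphi_r=U(h)$ and $d_r=\ip{h}{h^0}$ for some $h\in\cH_0$, and these $h$ span a dense subspace of $\cH_0$. For an exchange contrast, $d_r=0$ and $E(\varphi_r\mid Z,T)=E(\varphi_r\mid Z,C)=0$.
\end{lemma}

\begin{proof}
Put $f(t)=(t/C^*)^\nu$. By \eqref{eq:cox} the compensators cancel, so \eqref{eq:K1} equals
\[
\I(Z=z,Z'=z')\int f(t)\big\{e^{\beta z'_b}\I(X'_b\ge t)\,dM_a(t)-e^{\beta z_a}\I(X_a\ge t)\,dM'_b(t)\big\}.
\]
This has mean zero. Its projection is $U(h)$, where $h$ is $fy_{z'b}$ in position $(z,a)$ minus $fy_{za}$ in position $(z',b)$. This $h$ lies in $\cH_0$, and
\[
d_r=(z_a-z'_b)\int fy_{za}y_{z'b}\,d\Lambda_{0j(a)}=\ip{h}{h^0}.
\]
If $v\in\cH$ is orthogonal to all these $h$, then every moment of the finite measure $(v_{za}-v_{z'b})y_{za}y_{z'b}\,d\Lambda_{0j(a)}$ vanishes, so the measure is zero. Thus $v$ depends only on period and time, that is, $v\perp\cH_0$.

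An exchange contrast has the form $\I(Z=Z'=z)(1-\iota_T)\Psi(W,L)$, where $\iota_T$ exchanges $T$ with $T'$. Let $\iota_C$ exchange $C$ with $C'$. Exchanging $D$ with $D'$ is $\iota_T\iota_C$, so
\[
K_r(D,D')+K_r(D',D)=\I(Z=Z'=z)(1-\iota_T)(1-\iota_C)\Psi.
\]
This changes sign under each exchange. Each exchange preserves the law given $Z=Z'=z$, which proves the claims. The argument applies to every bounded $\Psi$.
\end{proof}

For a finitely supported sequence $w$, write $\varphi_w=\sum_rw_r\varphi_r$. Let $\varphi^*$ be the unique element of smallest norm in the closure of the affine set $\{\varphi_w:w^\top d=1\}$, and define $V^*=\|\varphi^*\|_2^2$. By Lemma~\ref{lem:con} and \eqref{eq:iso}, this closure contains every $U(h)/\ip{h}{h^0}$, so $V^*\le V(h)$. If all censoring occurs at $C^*$, then $\varphi_r=E(\varphi_r\mid Z,T)=0$ for exchange contrasts, and $V^*=\inf_hV(h)$.

\paragraph{Asymptotic linearity.}
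Let $\varphi$ and $d$ now denote the first $p$ coordinates. Put $Q=E(\varphi\varphi^\top)+c_nI_p$ and $w_n=Q^{-1}d/(d^\top Q^{-1}d)$. The vector $w_n$ minimizes $w^\top Qw$ subject to $w^\top d=1$. Comparison with each fixed $w$ shows that
\[
w_n^\top Qw_n=(d^\top Q^{-1}d)^{-1}\to V^*.
\]
Hence $|w_n|=O(c_n^{-1/2})$. Also $\varphi_{w_n}\to\varphi^*$ in $L^2$, because it is a norm-minimizing sequence in a convex set.

The contrasts and their first two derivatives are uniformly bounded near $\beta$. The Hoeffding decomposition and coordinatewise second moment bounds give
\begin{gather*}
\bar K(\beta)=n^{-1}\sum_i\varphi(D_i)+R_n,\qquad E|R_n|^2=O(p/n^2),\\
|\widehat d-d|=O_p(p^{1/2}n^{-1/2}),\qquad\|\widehat Q-Q\|=O_p(pn^{-1/2}).
\end{gather*}
Since $Q\ge c_nI_p$, both $Q^{-1/2}\widehat QQ^{-1/2}-I_p$ and $Q^{-1/2}(\widehat d-d)$ have norm $O_p(n^{-1/6})$. The norm of $Q^{-1/2}d$ is bounded away from zero. Therefore $\widehat V\to V^*$ in probability, and $\widehat w=\widehat V\widehat Q^{-1}\widehat d$ satisfies $|Q^{1/2}(\widehat w-w_n)|=O_p(n^{-1/6})$.

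Next, $nE|Q^{-1/2}\bar K(\beta)|^2=O(p)$, so
\[
\sqrt n(\widehat w-w_n)^\top\bar K(\beta)=O_p(n^{-1/6}p^{1/2})=o_p(1).
\]
Since $\widehat w^\top\widehat d=1$, Taylor expansion gives $\widehat\beta-\beta=\widehat w^\top\bar K(\beta)+O_p(c_n^{-1/2}p^{1/2}/n)$. The last term and $w_n^\top R_n$ are both $o_p(n^{-1/2})$. Thus
\[
\sqrt n(\widehat\beta-\beta)=n^{-1/2}\sum_i\varphi^*(D_i)+o_p(1).
\]

\paragraph{Regularity.}
Take a path $P_\varepsilon$ in $\cP$ that is differentiable in quadratic mean, with score function $s$ and parameter $\beta_\varepsilon$. Since $I_0>0$, some hazard contrast with $\nu=0$ expresses $e^{\beta_\varepsilon}$ as a ratio of two positive probabilities. Hence $\beta_\varepsilon$ has a derivative $\dot\beta$ at zero. Differentiating $E_\varepsilon K_r(D,D';\beta_\varepsilon)=0$ gives $E(\varphi_rs)=d_r\dot\beta$ for all $r$. So $E(\varphi^*s)=\dot\beta$, and Le Cam's third lemma gives regularity. \qed

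\section*{Appendix B: Two lemmas}

The first lemma shows that the exchange contrasts express every first-order restriction imposed by independent censoring. We condition on $Z=z$ in its statement and proof. Inequalities between vectors are coordinatewise, and $\infty$ and $C^*$ also denote constant vectors.

\begin{lemma}\label{lem:span}
Suppose $P(T=\infty)\ge\delta$ and $P(C=C^*)\ge\delta$ for some $\delta>0$. Let $s(O)$ be square integrable, put $\sigma(t,c)=s\{o(t,c)\}$, and suppose that
\begin{equation}\label{eq:swap}
E\big[\Psi(W,L)\{\sigma(T,C)+\sigma(T',C')-\sigma(T,C')-\sigma(T',C)\}\big]=0
\end{equation}
for every bounded $\Psi$. Then $s=Ag+Ak$ for square integrable functions $g(T)$ and $k(C)$.
\end{lemma}

\begin{proof}
We use exponential weights, as is customary for Volterra equations. For $\kappa>0$ put
\[
\Gamma_a(u)=P(T_a<u)+P(C_a<u),\qquad\omega(x)=\exp\Big\{\kappa\sum_a\Gamma_a(x_a)\Big\}.
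\]
The weight $\omega$ is nondecreasing and lies between $1$ and $e^{2N\kappa}$. If $Y$ is $T_a$ or $C_a$, the quantile transformation gives
\[
E[\I(Y<u)e^{\kappa\{\Gamma_a(Y)-\Gamma_a(u)\}}]\le\int_0^{P(Y<u)}e^{\kappa\{r-P(Y<u)\}}\,dr\le1/\kappa.
\]
A union bound then gives the following fact. Let $Y$ be $T$ or $C$, and let $x$ be fixed. Suppose that on an event $B$ a random vector $\zeta$ satisfies $\zeta\le x$ and $\zeta_a=Y_a<x_a$ for at least one $a$. Then
\begin{equation}\label{eq:weight}
E\{\omega(\zeta)\I_B\}\le(N/\kappa)\,\omega(x).
\end{equation}

Call an observation \emph{complete} if it has no event or if it has no censoring before $C^*$.

\emph{Step 1: matching $s$ on complete observations.} An observation with no censoring before $C^*$ reveals $T$, and one with no event reveals $C$. Thus $Ag+Ak=s$ on complete observations if
\begin{align*}
g(t)&=\sigma(t,C^*)-E\{k(C)\mid C\ge t\wedge C^*\},\\
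k(c)&=\sigma(\infty,c)-E\{g(T)\mid T>c\}.
\end{align*}
The functions $\sigma(\cdot,C^*)$ and $\sigma(\infty,\cdot)$ are square integrable because $\delta>0$. Set $k(C^*)=0$ and $g(\infty)=\sigma(\infty,C^*)$. This solves the equations at $t=\infty$ and at $c=C^*$.

For the remaining points, use the squared norm $E\{g(T)^2\omega(T\wedge C^*)\}+E\{k(C)^2\omega(C)\}$. Both conditioning events have probability at least $\delta$. By Jensen's inequality, the linear part of the right sides has squared norm at most
\[
\delta^{-1}E\{k(C)^2\omega(T\wedge C^*)\I(C\ge T\wedge C^*,\,T\ne\infty)\}+\delta^{-1}E\{g(T)^2\omega(C)\I(T>C,\,C\ne C^*)\}.
\]
On the first event, almost surely $T_a<C_a$ for some $a$, because $T_a$ has no finite atoms. On the second, $C_a<T_a\wedge C^*$ for some $a$. Apply \eqref{eq:weight} given $C$ in the first term and given $T$ in the second. The display is at most $N/(\kappa\delta)$ times the squared norm of $(g,k)$. For large $\kappa$ the system is therefore a contraction and has a solution.

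\emph{Step 2: uniqueness.} The left side of \eqref{eq:swap} is the inner product of $s$ with the projection of $(1-\iota_T)\Psi$. By the proof of Lemma~\ref{lem:con}, it vanishes when $s=Ag+Ak$. After subtracting the solution from Step 1, we may assume that $s=0$ on complete observations. We must show that $s=0$.

For bounded $f$, the function $\Psi=f(O)\I(X'\ge X)$ depends only on $(W,L)$. Put $B_0=\{X'\ge X\}$ and $B_1=B_0\cap\{o(T,C')\ne O\}$. Since $f$ is arbitrary, \eqref{eq:swap} implies
\[
s(O)P(B_1\mid O)=E\big[\I_{B_1}\sigma(T,C')+\I_{B_0}\{\sigma(T',C)-\sigma(T',C')\}\mid O\big].
\]
If $O$ is incomplete, some member is censored before $C^*$, so $B_1$ contains $\{T'=\infty,C'=C^*\}$. Hence $P(B_1\mid O)\ge\delta^2$. Writing $B_2$ for the event that $O$ is incomplete, we obtain
\[
E\{s(O)^2\omega(X)\}\le3\delta^{-4}E\big[\I_{B_2}\omega(X)\{\I_{B_1}\sigma(T,C')^2+\I_{B_0}\sigma(T',C)^2+\I_{B_0}\sigma(T',C')^2\}\big].
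\]
We bound the three terms by \eqref{eq:weight}, with $\zeta=X$.
\begin{itemize}
\item In the first, condition on $(T,C')$ and take $x=T\wedge C'$. On $B_1$ we have $X\le x$. The observations $O$ and $o(T,C')$ agree at every event of $O$, so they differ at a censored member. There $X_a=C_a<x_a$.
\item In the second, condition on $(T',C)$ and take $x=T'\wedge C$. On $B_0$ we have $X\le x$. On $B_2$ some member has an event, and there $X_a=T_a<x_a$ almost surely.
\item In the third, condition on $(T',C')$, take $x=X'$, and argue as in the second.
\end{itemize}
Each of the three pairs has the law of $(T,C)$. Therefore
\[
E\{s(O)^2\omega(X)\}\le9N\delta^{-4}\kappa^{-1}E\{s(O)^2\omega(X)\},
\]
and a large $\kappa$ forces $s=0$.
\end{proof}

The second lemma shows that every direction in $\cG$ is realized by a path that satisfies \eqref{eq:cox} exactly. Constraints on marginal laws were studied by Bickel, Ritov and Wellner (1991); we give a direct construction under (C1).

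\begin{lemma}\label{lem:path}
Assume (C1) and let $g\in\cG$. There is a path $P_\varepsilon$ in $\cP$ through $P$, with parameter $\beta+\varepsilon$ and the same law of $(Z,C)$, that is differentiable in quadratic mean with score function $Ag$.
\end{lemma}

\begin{proof}
The functions $\eta_j$ belong to $L^2(\Lambda_{0j})$. Use the parameter $\beta+\varepsilon$ and the baseline hazards $\lambda_{0j}\{1+\varepsilon\eta_j\I(|\varepsilon\eta_j|\le1/2)\}$. Fix $z$. Let $F$ and $F_a$ be the joint and marginal laws of $T$, and let $p_a$ be the density of the new marginal law with respect to $F_a$. The truncation changes $\eta_j$ by at most $2|\varepsilon|\eta_j^2$. Expanding $p_a$, with $\eta_j(\infty)=0$, gives
\[
p_a=1+\varepsilon E(g\mid T_a)+O\{\varepsilon^2(1+\eta_{j(a)}^2)\}
\]
uniformly in $T_a$. We construct a joint law with these margins.

Put $q=(1+\varepsilon g/2)^2$ and $q_a=E(q\mid T_a)$. Then $|p_a-q_a|\le\varepsilon^2R_a$ for a function $R_a\in L^1(F_a)$ that does not depend on $\varepsilon$ and satisfies $R_a\ge E(g^2\mid T_a)$. If $\varepsilon^2R_a\le1$, then $q_a\ge1/4$. So in all cases $1-\min(1,p_a/q_a)\le4\varepsilon^2R_a$. Define
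\[
\widetilde q=(1-\varepsilon^2)\,q\prod_a\min(1,p_a/q_a).
\]
Since $q\le2+\varepsilon^2g^2/2$, we have $0\le q-\widetilde q\le\varepsilon^2R$, where $R=2+8\sum_aR_a+g^2/2\in L^1(F)$.

The marginal deficits $e_a=p_a-E(\widetilde q\mid T_a)$ satisfy $\varepsilon^2p_a\le e_a\le\varepsilon^2R'_a$, where $R'_a=R_a+E(R\mid T_a)$. They all have the same integral $e=1-E\widetilde q\ge\varepsilon^2$. Hence
\[
F_\varepsilon=\widetilde q\,F+e^{1-N}\bigotimes_a(e_aF_a)
\]
is a probability law with margins $p_aF_a$.

By (C1), $\bigotimes_aF_a$ has a density $f_0$ with respect to $F$. The density $f_\varepsilon=dF_\varepsilon/dF$ satisfies $|f_\varepsilon-q|\le\varepsilon^2R''$, where $R''=R+f_0\prod_aR'_a\in L^1(F)$. Thus $\varepsilon^{-2}(f_\varepsilon^{1/2}-1-\varepsilon g/2)^2$ tends to zero pointwise and is bounded by $2R''+2g^2$. Dominated convergence shows that $F_\varepsilon$ is differentiable in quadratic mean with score function $g$. This property passes to a measurable function of the data, with the score function replaced by its conditional expectation (van der Vaart, 1998, Lemma 25.34).
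\end{proof}

\section*{Appendix C: Proof of Theorem \ref{th:main}(b)}

For $g\in\cG$, Lemma~\ref{lem:con} and \eqref{eq:iso} give $E(\varphi_rAg)=E(\varphi_rg)=d_r$ for all $r$. Hence $E(\varphi^*Ag)=1$, and so $\|Ag\|_2^2\ge1/V^*$. If $V^*=0$, then $\cG$ is empty and there is nothing more to prove.

Otherwise put $s=\varphi^*/V^*$. Minimality of $\varphi^*$ gives
\begin{equation}\label{eq:normal}
E(s\varphi_r)=d_r\ \text{ for all }r,\qquad\|s\|_2^2=1/V^*,\qquad E(s\mid Z)=0.
\end{equation}
We shall find $g\in\cG$ with $\|Ag\|_2$ arbitrarily close to $\|s\|_2$.

\paragraph{Truncated follow-up.}
Take $t=C^*$ under (C2)(i), and any $t\in(t_0,C^*)$ under (C2)(ii). Let $T^t$ be $T$ with values above $t$ replaced by $\infty$. Put $O^t=o(T^t,C\wedge t)$, and let $A^t$ be conditional expectation given $(Z,O^t)$.

Polynomials in $W$ times indicators of $L$ are dense in $L^2$, so \eqref{eq:normal} implies \eqref{eq:swap} for every $z$ and every bounded $\Psi$. The truncated version of $(W,L)$ is a function of $(W,L)$, and truncation commutes with both exchanges. Therefore $A^ts$ satisfies \eqref{eq:swap} for the truncated data. Conditions (C1) and (C2) supply $\delta>0$, and Lemma~\ref{lem:span} gives
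\[
A^ts=A^tg^t+A^tk^t
\]
for functions $g^t(Z,T^t)$ and $k^t(Z,C\wedge t)$. We may center both given $Z$. The two terms are then orthogonal, so $\|A^tg^t\|_2\le\|s\|_2$.

Let $v^t$ be the function \eqref{eq:v} for $g^t$. For $h\in\cH_0$ supported on $(0,t]$, Lemma~\ref{lem:con}, \eqref{eq:normal} and \eqref{eq:iso} give
\[
\ip{h}{h^0}=E\{sU(h)\}=E\{g^tU(h)\}=\ip{h}{v^t}.
\]
Every $y_{za}$ is positive on $(0,t]$, so $v^t_{za}=z_a+\eta_{j(a)}$ there for some functions $\eta_j$. Under (C2)(i), this says that $g^t\in\cG$, as required.

\paragraph{Extension to $C^*$ under (C2)(ii).}
Let $B$ be the event that no $T_a$ lies in $(t,C^*]$. The upper hazard bound and a union bound give $P(B\mid Z,T^t)\ge b_t$ for constants $b_t\to1$ as $t\uparrow C^*$. For $t$ close to $C^*$, define
\[
\widehat g=g^t\,\I_B/P(B\mid Z,T^t).
\]
For bounded $\psi(Z,O)$, put $\widetilde\psi=\psi\{Z,o(T^t,C)\}$. This is a function of $(Z,O^t,C)$ that equals $\psi$ on $B$, and so $E\widetilde\psi^2\le E\psi^2/b_t$. By \eqref{eq:car} for the truncated data, $E(\psi\widehat g)=E(\widetilde\psi g^t)=E(\widetilde\psi A^tg^t)$. It follows that
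\[
\|A\widehat g\|_2\le b_t^{-1/2}\|s\|_2.
\]

Since $E(\widehat g\mid Z,T^t)=g^t$, the function \eqref{eq:v} for $\widehat g$ equals $v^t$ on $(0,t]$. At $u\in(t,C^*]$ it equals $-\alpha_{za}S_{za}(t)/S_{za}(u)$, where
\[
\alpha_{za}=E(g^t\mid Z=z,T_a>t)=E(A^tg^t\mid Z=z,X_a\ge t).
\]
By Jensen's inequality, $\alpha_{za}^2\pi_zS_{za}(t)G_{za}(t)\le\|s\|_2^2$.

It remains to correct the hazards on $(t,C^*]$. Put $\chi_{za}(u)=z_a+\alpha_{za}S_{za}(t)/S_{za}(u)$. Let $\lambda_a^c$ be the hazard of $T_a$ given $(Z,T_{-a})$, and define
\[
g_a=\int_t^{C^*}\chi_{Za}(u)\frac{\lambda_{Za}(u)}{\lambda^c_a(u)}\big\{d\I(T_a\le u)-\I(T_a\ge u)\lambda^c_a(u)\,du\big\}.
\]
This has mean zero given $(Z,T_{-a})$, so it does not affect the other members' marginal hazards. Also $E(g_a\mid Z=z,T_a>u)=-\int_t^{t\vee u}\chi_{za}\,d\Lambda_{za}$, so it adds $\chi_{za}\I(u>t)$ to \eqref{eq:v} for member $a$. Consequently $g=\widehat g+\sum_ag_a$ belongs to $\cG$, with $\eta_j=0$ on $(t,C^*]$.

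Given $(Z,T_{-a},C,O_a)$, the expectation of $g_a$ is the same integral stopped at $C_a$. The isometry and the lower hazard bound give
\[
\|Ag_a\|_2^2\le\bar c\sum_z\pi_zG_{za}(t)\int_t^{C^*}\chi_{za}^2\,d\Lambda_{za}.
\]
This tends to zero as $t\uparrow C^*$, because $\alpha_{za}^2G_{za}(t)$ stays bounded. Hence $\limsup_{t\uparrow C^*}\|Ag\|_2\le\|s\|_2$, which proves \eqref{eq:bound}.

\paragraph{The lower bound.}
We use the convolution theorem (van der Vaart, 1998, Theorem 8.8). In a one-parameter model that is differentiable in quadratic mean with information $i>0$, the limit law of a regular estimator is the convolution of $N(0,1/i)$ with a probability law. On the path in Lemma~\ref{lem:path}, $i=\|Ag\|_2^2$. Taking the infimum over $\cG$ completes the proof. \qed

\medskip
For $g\in\cG$ we have $E(sAg)=\|s\|_2^2$, and so $\|Ag-s\|_2^2=\|Ag\|_2^2-\|s\|_2^2$. Thus $s$ is a limit of functions $Ag$. It follows, also when $V^*=0$, that
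\begin{equation}\label{eq:orth}
E(\varphi^*\zeta)=0\quad\text{for every bounded }\zeta(Z,O)\text{ with }E(\zeta\mid Z,T)=0.
\end{equation}

\section*{Appendix D: The nested Gumbel model and Theorems \ref{th:when} and \ref{th:closed}}

\paragraph{Conditions (C1) and (C2).}
Differentiate \eqref{eq:gumbel} once in each of any set of coordinates. By induction, the result is, up to sign, a finite positive combination of terms $S\prod_{j=0}^Jx_j^{-\nu_j}$ with $\nu_j\ge0$, multiplied by a positive factor that depends only on the differentiated coordinates. The joint density is therefore positive, which gives (C1).

The conditional survival function of $T_a$ given $T_{-a}$ is proportional to such a derivative. It is taken in the coordinates of the other members with finite event times, and the remaining other coordinates are set to $C^*$. Fix $t_0\in(0,C^*)$. For $t_a\in(t_0,C^*]$, the quantities $\Lambda_{za}(t_a)$, $x_{j(a)}$ and $x_0$ are bounded above and away from zero. The negative logarithmic derivative of each term with respect to $\Lambda_{za}(t_a)$ then lies between two positive constants. This gives the hazard bounds in (C2)(ii).

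\paragraph{Proof of Theorem \ref{th:when}.}
Suppose $V(h)=V^*$. By uniqueness of $\varphi^*$, we have $U(h)=\ip{h}{h^0}\varphi^*$. Fix $z$ and $a$, condition on $Z=z$, and write $G=G_{za}$. For bounded $\psi(O_{-a})$ and $c<C^*$, apply \eqref{eq:orth} to the observable function
\[
\zeta=\I(Z=z)\,\psi(O_{-a})\Big\{\frac{\I(C_a\ge T_a\wedge c)}{G(T_a\wedge c)}-1\Big\}.
\]
It has mean zero given $(Z,T,C_{-a})$, so only member $a$ contributes to $E\{\zeta U(h)\}$. Define the atomless signed measure $\varrho(du)=h_{za}(u)G(u)E\{\psi\,d\Mt_a(u)\}$. Averaging over $C_a$ and applying Fubini's theorem gives
\[
0=\int\Big\{\frac1{G(u\wedge c)}-1\Big\}\varrho(du)=\int_{[0,c)}\varrho\{(v,C^*]\}\,d\{1/G(v)\}.
\]
This holds for all $c<C^*$. The last integrand is continuous and $1/G$ is strictly increasing, so $\varrho=0$.

Now take $\psi=\psi_0(T^t_{-a})\prod_{b\ne a}\I(C_b\ge T_b\wedge t)/G_{zb}(T_b\wedge t)$, which is bounded and observable for $t<C^*$. Average over $C_{-a}$ and let $t\uparrow C^*$. For every bounded $\psi_0$, we obtain
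\begin{equation}\label{eq:nec}
h_{za}(u)\,E\{\psi_0(T_{-a})\,d\Mt_a(u)\}=0.
\end{equation}

(a) In a period where both conditions occur, $h^0_{za}$ does not vanish on $(0,C^*)$. Every bounded centered function of $T_a$ is an integral against $\Mt_a$. So \eqref{eq:nec} with $h=h^0$ gives the stated independence.

Conversely, assume this independence, and note that $h^0=0$ in the other periods. Then $g=\sum_a\int h^0_{Za}\,d\Mt_a$ belongs to $\cG$, and $Ag=U(h^0)$ has squared norm $I_0$. Hence $V^*\ge1/I_0=\Vi$.

(b) Take $\psi_0=\I(T_b=\infty\text{ for all }b\ne a)$. By \eqref{eq:gumbel}, the hazard of $T_a$ given $\psi_0=1$, divided by $\lambda_{za}$, is
\[
\big(x_{j(a)}^{\theta_b/\theta_w}/x_0\big)^{1-1/\theta_b}\big\{\Lambda_{za}(u)^{\theta_w}/x_{j(a)}\big\}^{1-1/\theta_w}.
\]
This is less than one because $m\ge2$ and $\theta_w>1$. So $E\{\psi_0\,d\Mt_a(u)\}$ has a strictly negative density, and \eqref{eq:nec} forces $h=0$. This contradicts $\ip{h}{h^0}\ne0$. \qed

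\paragraph{Proof of Theorem \ref{th:closed}.}
(a) Under the assumptions, $\mu_j=EZ_j$. For a $J\times J$ matrix $R$, the weight $h_{za}=\{R(z-EZ)\}_{j(a)}$ lies in $\cH_0$. It satisfies
\[
\|U(h)\|_2^2=\tr(R^\top\Omega R\Sigma),\qquad\ip{h}{h^0}=\tr(HR\Sigma).
\]
Taking $R=I_J$ gives $\Vi$. Taking $R=\Omega^{-1}H$ and applying Theorem~\ref{th:main}(a) gives the bound on $V^*$.

(b) Let $e$ be the common event probability, which is also the variance of each $M_a(C^*)$. Then $H=meI_J$ and $I_0=me\tr\Sigma$. With $\Pi=\mathbf 1\mathbf 1^\top/J$, we have $\Omega=me\{\xi_1(I_J-\Pi)+\xi_2\Pi\}$. Substitution in (a) gives \eqref{eq:means}.

(c) Let all censoring occur at $C^*$, and give all members the same exponential marginal law. Take the following mixture for $T$. With probability $r_b$, all event times are equal. With probability $r_w-r_b$, they are equal within periods and independent between periods. With probability $1-r_w$, they are all independent. Conditions (C1) and (C2)(i) hold.

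For $b\ne a$, the expectation $E\{M_b(C^*)\mid T_a\}$ is $r_wM_a(C^*)$ if $b$ is in the same period as $a$, and $r_bM_a(C^*)$ otherwise. So the correlations are as required. Put $g=U(h)$ with $R=\Omega^{-1}H$. Then
\[
E(g\mid Z,T_a)=(me)^{-1}\{\Omega R(Z-EZ)\}_{j(a)}M_a(C^*)=(Z_a-EZ_a)M_a(C^*).
\]
Thus $g\in\cG$, and \eqref{eq:bound} gives $1/V^*\le\|g\|_2^2=\tr(H\Omega^{-1}H\Sigma)$. Together with (a), this proves equality. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Begun, J. M., Hall, W. J., Huang, W.-M., and Wellner, J. A. (1983). Information and asymptotic efficiency in parametric-nonparametric models. \emph{Annals of Statistics} 11, 432--452.
\item Bickel, P. J., Ritov, Y., and Wellner, J. A. (1991). Efficient estimation of linear functionals of a probability measure $P$ with known marginal distributions. \emph{Annals of Statistics} 19, 1316--1346.
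\item Cai, J. and Prentice, R. L. (1995). Estimating equations for hazard ratio parameters based on correlated failure time data. \emph{Biometrika} 82, 151--164.
\item Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{Journal of Econometrics} 34, 305--334.
\item Chen, Y., Chen, K., and Ying, Z. (2010). Analysis of multivariate failure time data using marginal proportional hazards model. \emph{Statistica Sinica} 20, 1025--1041.
\item Dabrowska, D. M. (1988). Kaplan--Meier estimate on the plane. \emph{Annals of Statistics} 16, 1475--1489.
\item Fang, X. and Li, F. (2026). Doubly robust win statistics for hierarchical survival endpoints in individual- and cluster-randomized trials. arXiv:2611.05853.
\item Fang, X., Zhao, D., and Li, F. (2026). Doubly robust estimation of while-alive estimands in individually-randomized and cluster-randomized trials. arXiv:2608.15969.
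\item Gehan, E. A. (1965). A generalized Wilcoxon test for comparing arbitrarily singly-censored samples. \emph{Biometrika} 52, 203--223.
\item Gray, R. J. and Li, Y. (2002). Optimal weight functions for marginal proportional hazards analysis of clustered failure time data. \emph{Lifetime Data Analysis} 8, 5--19.
\item Hooper, R., Teerenstra, S., de Hoop, E., and Eldridge, S. (2016). Sample size calculation for stepped wedge and other longitudinal cluster randomised trials. \emph{Statistics in Medicine} 35, 4718--4728.
\item Hussey, M. A. and Hughes, J. P. (2007). Design and analysis of stepped wedge cluster randomized trials. \emph{Contemporary Clinical Trials} 28, 182--191.
\item Lyu, L. and Wang, B. (2026). Optimizing precision in stepped-wedge designs via machine learning and quadratic inference functions. arXiv:2602.10348.
\item Mitchell, B. G., et al. (2019). Reducing urinary catheter use using an electronic reminder system in hospitalized patients: a randomized stepped-wedge trial. \emph{Infection Control and Hospital Epidemiology} 40, 427--431.
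\item Peng, H. and Schick, A. (2005). Efficient estimation of linear functionals of a bivariate distribution with equal, but unknown, marginals: the least squares approach. \emph{Journal of Multivariate Analysis} 95, 385--409.
\item Quale, C. M., van der Laan, M. J., and Robins, J. M. (2006). Locally efficient estimation with bivariate right-censored data. \emph{Journal of the American Statistical Association} 101, 1076--1084.
\item Ritov, Y. and Wellner, J. A. (1988). Censoring, martingales, and the Cox model. \emph{Contemporary Mathematics} 80, 191--219.
\item Ryan Baumann, M., Esserman, D., Taljaard, M., and Li, F. (2023). Power calculation for cross-sectional stepped wedge cluster randomized trials with a time-to-event endpoint. arXiv:2312.13097.
\item van der Laan, M. J. (1996). Efficient estimation in the bivariate censoring model and repairing NPMLE. \emph{Annals of Statistics} 24, 596--627.
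\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\end{list}

\end{document}
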